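\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\def\eq#1{\begin{equation}\label{#1}} \def\eeq{\end{equation}}
\newcommand{\sect}[1]{\begin{center}\textbf{#1}\end{center}}
\newcommand{\x}{{\bf x}} \newcommand{\y}{{\bf y}} \newcommand{\q}{{\bf q}}
\newcommand{\e}{{\bf e}} \newcommand{\n}{{\bf n}} \newcommand{\w}{{\bf w}}
\newcommand{\av}{{\bf a}} \newcommand{\vv}{{\bf v}}
\newcommand{\el}{\boldsymbol\ell}
\newcommand{\cL}{{\cal L}} \newcommand{\cM}{{\cal M}}
\newcommand{\cA}{{\cal A}} \newcommand{\cK}{{\cal K}}

\begin{document}
\begin{center}
\textbf{NON-SEPARABLE POTENTIALS ALLOWING INTEGRATION OF THE PERTURBED TWO-BODY PROBLEM}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\footnotesize\noindent
{\bf Abstract.}
All perturbing potentials are found that are analytic in regular coordinates and give the spatial two-body problem an additional integral of degree at most two in the momenta. Apart from the axially symmetric potentials there are exactly two families. Their Hamilton--Jacobi equation does not separate, yet both are completely integrable, by means of a quartic integral given explicitly. One of them preserves the Kovalevskaya integrals of Keplerian motion and extends to an integrable family with five parameters. Cases of bounded quasi-periodic motion are indicated.

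\vskip2mm\noindent
{\bf Notation.}
Vectors are printed in bold, $\e_1,\e_2,\e_3$ is the Cartesian basis, and $\partial_i=\partial/\partial x_i$. The position and momentum are $\x$ and $\y=\dot\x$, with $\{x_i,y_j\}=\delta_{ij}$. We put $r=|\x|$ and $\el=\x\times\y$.
\par}

\sect{1. Introduction}

\noindent
Integrable perturbations of Keplerian motion supply intermediate orbits and exact tests for numerical methods. Poleshchikov \cite{P} constructed such perturbations by passing to regular coordinates with an $L$-transformation and applying St\"ackel's theorem. He obtained two families, each with two arbitrary functions. All these potentials have an axis of symmetry, and they also separate in parabolic or spherical coordinates of the physical space (cf.\ \cite{Eis}).

Integrable cases without separation are much rarer. The best known perturbation of this kind is the axially symmetric potential $4x_1^2+4x_2^2+x_3^2$, which has a quartic integral \cite{Blu}. Tsiganov \cite{Ts1,Ts2} found non-separable spatial systems with a quadratic and a quartic integral; the potentials listed in \cite{Ts2} are rational and have no Newtonian term. \v Snobl \cite{Sn} found a non-separable system with two additional quadratic integrals. For the \emph{unperturbed} two-body problem, Komarov \cite{Kom} built the Kovalevskaya pair of integrals from the angular momentum and the Laplace vector.

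Here we drop the requirement of separation and ask for only one additional integral of degree at most two. For potentials analytic in regular coordinates the answer is complete. Either there is an axis of symmetry or, up to rotations and terms $c_0+c_1/r$, the potential is one of
\eq{I}
V=\frac{\alpha}{r\rho}+\frac{\beta}{\rho(\rho+x_1+a)},\qquad \rho=\sqrt{(x_1+a)^2+x_2^2},
\eeq
\eq{II}
V=\alpha\Bigl(r+\frac{\omega}{r}\Bigr)+\beta(4\omega+x_3^2),\qquad \omega=x_1^2+x_2^2+ax_1,
\eeq
with $a>0$. In (\ref{I}), $\rho$ is the distance to a straight line that misses the attracting centre.

The principal new case is (\ref{I}). We prove complete integrability for the wider family
\eq{III}
V=\frac{\alpha}{r\rho}+\frac1{x_2^2}\Bigl(\kappa-\beta\,\frac{x_1+a}{\rho}\Bigr)+\frac{\gamma}{x_3^2},
\eeq
which gives (\ref{I}) for $\kappa=\beta$, $\gamma=0$. Its integrals deform Komarov's pair. Singular terms of a similar kind are known for the Kovalevskaya top itself (see \cite{BMK}), but we have found no earlier occurrence of (\ref{I}) or (\ref{III}).

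The family (\ref{II}) is closer to known systems and is treated to complete the list. For $a=\alpha=0$ it is the case of \cite{Blu}. For $\beta=0$ its regular Hamiltonian is one of the quartic systems of \cite{FWM} (see also \cite{PT}).

\sect{2. Potentials admitting a quadratic integral}

The perturbed two-body problem has the Hamiltonian
\eq{H}
H=\tfrac12|\y|^2+U,\qquad U=-\frac{\mu}{r}+V(\x).
\eeq
An $L$-transformation of rank three is a quadratic map $\x=\x(\q)$, $\q\in{\bf R}^4$, with $r=|\q|^2$, whose fibres are circles \cite{P,KS}. With the fictitious time $d\tau=dt/r$ it leads to the Hamiltonian
\eq{K}
\cK=\tfrac18|{\bf p}|^2+p_0|\q|^2+|\q|^2V(\x(\q)).
\eeq
Motions of energy $-p_0$ correspond to the level $\cK=\mu$, taken together with the bilinear relation between $\q$ and ${\bf p}$.

DEFINITION. The potential $V$ is \emph{regular} if $|\q|^2V(\x(\q))$ is analytic near $\q=0$.

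Polynomials in $\q$ that are constant on the fibres are polynomials in $\x$ and $r$. Hence a regular potential has an expansion $V=\sum_{k\ge-1}V_k$, where $rV_k$ is a homogeneous polynomial of degree $k+1$ in $\x,r$. We assume $\mu\ne rV_{-1}$, so that the lowest term of $U$ is a nonzero multiple of $1/r$. Let us find all regular $V$ for which (\ref{H}) has an additional integral of degree at most two in $\y$.

\medskip
\emph{Form of the integral.} The leading part of an integral polynomial in $\y$ is an integral of free motion, and therefore a polynomial in $\y$ and $\el$ \cite{Th}. The parts of an integral that are even and odd in $\y$ are conserved separately.

A linear integral comes from an infinitesimal isometry preserving $U$. Its translational part must annihilate $1/r$, so it is a rotation about an axis through the centre.

A function $\y^TK\y+W(\x)$, whose quadratic part is an integral of free motion, is conserved if and only if $dW=2K\,dU$. Write $K=K^{(0)}+K^{(1)}+K^{(2)}$ according to the degree in $\x$. The lowest terms of $d(K\,dU)=0$ give $\x\times K^{(0)}\x=0$. So $K^{(0)}$ is scalar, and we remove it by subtracting a multiple of $H$. Next, let $\y^TK^{(1)}\y=\el\cdot B\y$. The lowest terms now give
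$$
{\rm curl}\,(r^{-3}\x\times B\x)=r^{-3}\bigl({\rm tr}\,B-3r^{-2}\x\cdot B\x\bigr)\x=0 .
$$
Thus the symmetric part of $B$ is scalar and contributes nothing. The integral takes the form
\eq{F}
F=\el^TS\el+2\av\cdot(\y\times\el)+W,
\eeq
with a constant symmetric matrix $S$ and a constant vector $\av$, and
$$
K\boldsymbol\xi=-\x\times S(\x\times\boldsymbol\xi)+2(\av\cdot\x)\boldsymbol\xi-(\x\cdot\boldsymbol\xi)\av-(\av\cdot\boldsymbol\xi)\x .
$$
Since $K\,d(1/r)=d(\av\cdot\x/r)$, the remaining condition is ${\rm curl}(K\nabla V)=0$. With $D=\x\cdot\nabla$ and $\Lambda=\x\times\nabla$ it reads
\eq{E}
E_1V+E_2V=0,\qquad
\begin{array}{l}
E_1V=(D+2)(\av\times\nabla V)+(\av\cdot\nabla)\Lambda V,\\[1mm]
E_2V=(D+2)S\Lambda V-\x\,{\rm div}(S\Lambda V).
\end{array}
\eeq
The operator $E_1$ lowers the degree by one and $E_2$ preserves it. The functions $1$ and $1/r$ are always solutions. The arguments below apply to formal series $\sum V_k$.

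\medskip
\emph{The case $\av=0$.} Each field $K\nabla V_k$ is curl-free and homogeneous of degree $k+1\ge0$. It is therefore the gradient of $\x\cdot K\nabla V_k/(k+2)$, which is zero. So $\x\times S\Lambda V=0$. If ${\rm rank}\,S\ge2$, the form $S$ is nondegenerate on the plane $\x^\perp$ for a dense set of $\x$, and $V$ is central. If $S=\pm\e\e^T$, then $\e\cdot\Lambda V=0$. In both cases $V$ has an axis of symmetry.

\medskip
From now on we normalize $\av=\e_1$ and write $z=x_1$. Then
\eq{xe}
\x\cdot E_1V=-(D+2)\Lambda_1V,\qquad \e_1\cdot E_1V=\partial_1\Lambda_1V .
\eeq
The lowest term $V_k$ of any solution satisfies $E_1V_k=0$. By (\ref{xe}) \emph{it is invariant under rotations about $\e_1$}, so it is a function of $r$ and $z$. For such a function $E_1V_k=0$ is the wave equation $(rV_k)_{rr}=(rV_k)_{zz}$, whence
\eq{wave}
rV_k=c_+(z+r)^{k+1}+c_-(z-r)^{k+1}.
\eeq

\emph{The case where $\e_1$ is not an eigenvector of $S$.} Suppose that $V$ is not of the form $c_0+c_1/r$. Subtracting such terms, we may assume that its lowest term $V_k$ has $k\ge0$ and is not constant. From $E_1V_{k+1}+E_2V_k=0$ and (\ref{xe}) we get
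\eq{C}
\partial_1(\x\cdot E_2V_k)+(k+3)\,\e_1\cdot E_2V_k=0 .
\eeq
We have $\Lambda V_k=\chi\,\e_1\times\x$, where $\chi=-\partial V_k/\partial z$ at fixed $r$. Let $\chi_0(z)$ be the value of $\chi$ on the axis, so that $z\chi_0'=(k-1)\chi_0$. Put $\sigma=S_{13}x_2-S_{12}x_3$, a nonzero linear form. Up to terms quadratic in $x_2,x_3$,
$$
{\rm div}(S\Lambda V_k)=\sigma\chi_0',\qquad \e_1\cdot E_2V_k=3\sigma\chi_0,\qquad \x\cdot E_2V_k=3z\sigma\chi_0 .
$$
Equation (\ref{C}) becomes $3(2k+3)\sigma\chi_0=0$, so $\chi$ vanishes on both half-axes $z=\pm r$. By (\ref{wave}) this forces $V_k$ to be constant, a contradiction. Hence $V=c_0+c_1/r$.

\medskip
It remains to consider $S={\rm diag}(s,s_2,s_3)$. Changing the sign of $F$ and turning the axes through $\pi$ about $\e_3$ replaces $S$ by $-S$, so we may take $s\ge0$.

\emph{The case $s_2=s_3$.} Here $\Lambda_1V$ is again a solution. Its lowest term would be invariant under rotations about $\e_1$ and have zero mean over them. So $\Lambda_1V=0$, and $V$ has an axis of symmetry.

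\emph{The case $s_2\ne s_3$.} Write $V=V^++V^-/r$, where $V^\pm$ are power series in $\x$. Since $r$ is irrational, $V^+$ and $V^-/r$ solve (\ref{E}) separately. The reflections in $x_2$ and in $x_3$ preserve (\ref{E}), and an odd solution cannot have an invariant lowest term. Thus $V^\pm$ are series in $z,x_2^2,x_3^2$. As $s_2\neq s_3$, they are also power series in $z$ and
$$
R=\tfrac12r^2,\qquad u=\tfrac12\x^TS\x-(s_2+s_3-s)R-z .
$$
Introduce
$$
\lambda=(s_2-s)(s_3-s),\qquad \nu=s_2+s_3-3s,\qquad \Pi=\lambda z^2+\nu z+1-2su .
$$
Applying $K$ to the three gradients gives
\begin{align*}
K\,dR&=z\,dR-2R\,dz,\\
K\,du&=\Pi\,dR+(z+2sR)\,du-2\lambda Rz\,dz,\\
K\,dz&=-(1+sz)\,dR+z\,du+2(sR-u)\,dz .
\end{align*}
The form $K\,dV$ is therefore closed if and only if
\begin{gather}
V_u+3V_z+(z+2u)V_{uz}+zV_{zz}+2RV_{Ru}+2\lambda RzV_{uu}=0,\label{e1}\\
\Pi V_{uu}-4sV_u-(1+sz)V_{uz}-2sRV_{Ru}-zV_{Rz}=0,\label{e2}\\
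\begin{split}
3V_R+2RV_{RR}&+(z+2u-2sR)V_{Rz}+(4\lambda z+\nu)V_u+2\lambda RzV_{Ru}\\
&+\Pi V_{uz}-3sV_z-(1+sz)V_{zz}=0 .
\end{split}\label{e3}
\end{gather}
Let $R^\varepsilon\bigl(f(u,z)+Rg(u,z)+\dots\bigr)$ be a solution with $f\ne0$. The terms of order $R^{\varepsilon-1}$ in (\ref{e2}), (\ref{e3}) give $\varepsilon f_z=0$ and $\varepsilon(2\varepsilon+1)f=0$. So $\varepsilon=-\frac12$ or $\varepsilon=0$, and in each case the solution is determined by $f$.

Let $\varepsilon=-\frac12$. Then $f=f(u)$. The terms of order $R^{-1/2}$ in (\ref{e2}), taken first at $z=0$ and then for all $z$, give
$$
(1-2su)f''=3sf',\qquad g_z=2(\lambda z+\nu)f'' .
$$
The same terms in (\ref{e3}) give $g=-(z+2u)(\lambda z+\nu)f''-(3\lambda z+\nu)f'$. Comparing the two expressions for $g_z$, we find
$$
(4\lambda z+3\nu+2\lambda u)f''+3\lambda f'=0 .
$$
The function $f$ is determined by $f(0)$ and $f'(0)$. If it is not constant, then $f'(0)\ne0$ and $f''(0)=3sf'(0)$. So $s\lambda=0$ and $\lambda+3s\nu=0$, that is,
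\eq{cond}
\lambda=0,\qquad s\nu=0 .
\eeq

Let $\varepsilon=0$. At $R=0$, equation (\ref{e1}) relates the coefficients $b_j$ of $u^{n-j}z^j$ in $f$ by $(2n+1-j)b_{j+1}=-(n-j)b_j$. Equation (\ref{e2}) at $R=z=0$ then relates the coefficients $c_n$ of $u^n$ by $(n+2)c_{n+1}=s(2n+3)c_n$, $n\ge1$. Thus $f$ is determined by $f(0)$, $f_u(0)$ and $s$, independently of $\lambda$ and $\nu$. If $f$ is not constant, we normalize it so that at the origin
\eq{der}
f_u=6,\quad f_{uu}=20s,\quad f_{uz}=-4s,\quad f_{uuz}=-15s^2,\quad f_{uzz}=5s^2 .
\eeq

For $\lambda=\nu=0$ the system (\ref{e1})--(\ref{e3}) has a nonconstant solution independent of $R$. If $s=0$ it is $3u-z$. If $s>0$ it is the second term of (\ref{I}) with $a=1/s$, $s^2\rho^2=1-2su$, as is verified independently in (\ref{exact}) below. Consequently, for our $f$, the terms of (\ref{e2}), (\ref{e3}) that contain none of $g,\lambda,\nu$ cancel at $R=0$. What remains is
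$$
g_z=(\lambda z+\nu)f_{uu},\qquad 3g+(z+2u)g_z=-(4\lambda z+\nu)f_u-(\lambda z^2+\nu z)f_{uz}.
$$
Differentiate the second equality once and twice in $z$ at the origin. Using the first equality and (\ref{der}), we obtain
$$
80s\nu=-24\lambda+8s\nu,\qquad 100s\lambda-75s^2\nu=40s\lambda-15s^2\nu .
$$
Hence $\lambda+3s\nu=0$ and $s(\lambda-s\nu)=0$, which is again (\ref{cond}).

Up to interchanging $x_2$ and $x_3$, the conditions (\ref{cond}) leave
$$
S={\rm diag}(s,s,2s)\qquad\mbox{or}\qquad S={\rm diag}(0,0,s_3),
$$
where we may take $s>0$, respectively $s_3>0$. For each value of $\varepsilon$ the space of solutions has dimension at most two. Sections 3 and 4 show that (\ref{I}) with $a=1/s$, and (\ref{II}) with $a=2/s_3$, are solutions. Together with $1$ and $1/r$ they therefore exhaust all solutions.

\medskip
Let $(\alpha,\beta)\neq(0,0)$ in (\ref{I}) or (\ref{II}). An axis of symmetry would be an axis for the $\alpha$-term and the $\beta$-term separately. Their first non-central terms are multiples of $x_1/r$ and $x_1$, so the axis would be $\e_1$. Neither term is invariant about $\e_1$, so there is no axis.

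Suppose such a potential had two integrals (\ref{F}) with non-proportional pairs $(S,\av)$. By the case $\av=0$, the two vectors $\av$ would be linearly independent. The lowest term of $V$ not of the form $c_0+c_1/r$ would then be invariant about two axes, hence central, contrary to (\ref{wave}).

Finally, separation of the Hamilton--Jacobi equation in any coordinates on ${\bf R}^3$ yields three independent integrals of degree at most two \cite{Ben}. We have arrived at the following result.

\medskip
\textbf{THEOREM 1.} \textit{Let $V$ be regular and $\mu\ne rV_{-1}$. The problem $(\ref{H})$ has an integral of degree at most two in the momenta, independent of $H$, if and only if one of the following holds:}

(i) \textit{$V$ is invariant under rotations about an axis through the centre;}

(ii) \textit{in suitable axes and up to terms $c_0+c_1/r$, $V$ is given by $(\ref{I})$ or $(\ref{II})$ with $a>0$, $(\alpha,\beta)\ne(0,0)$.}

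\textit{In case} (ii) \textit{there is no continuous symmetry, and the integral is unique up to a factor and a linear function of $H$. The Hamilton--Jacobi equation does not separate in any coordinates on ${\bf R}^3$.}

\sect{3. Integration of the system in the Kovalevskaya case}

We take the potential (\ref{III}). Introduce cylindrical coordinates by $x_1+a=\rho\cos\varphi$, $x_2=\rho\sin\varphi$, with unit vectors $\e_\rho,\e_\varphi$. Then
$$
U=-\frac mr+V_*,\qquad m=\mu-\frac\alpha\rho,\qquad V_*=\frac{h(\varphi)}{\rho^2}+\frac{\gamma}{x_3^2},\qquad h=\frac{\kappa-\beta\cos\varphi}{\sin^2\varphi}.
$$
The function $h$ satisfies
\eq{h}
h'\sin\varphi+2h\cos\varphi=\beta,
\eeq
and hence $\x\cdot\nabla V_*=-2V_*+a\beta/\rho^3$. Let $M=\rho^2\dot\varphi=\ell_3+ay_2$ be the angular momentum about the line $\rho=0$.

\medskip
\emph{The quadratic integral.} For $S={\rm diag}(1,1,2)$, $\av=a\e_1$, the leading part of (\ref{F}) is
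\begin{align*}
Q&=|\el|^2+\ell_3^2+2a(\y\times\el)_1\\
&=(x_3\dot\rho-\rho y_3)^2-a^2y_3^2+(r^2+\rho^2-a^2)\dot\varphi M-2a\dot\rho M\sin\varphi .
\end{align*}
It follows that
$$
\begin{array}{ll}
K\,dr=a(x_1dr-r\,dx_1), & K\,d\rho=(r^2+ax_1)\,d\rho-r\rho\,dr,\\[1mm]
K\,dx_3=(\rho^2-a^2)\,dx_3-x_3\rho\,d\rho, & K\,d\varphi=(r^2+\rho^2-a^2)\,d\varphi-a\sin\varphi\,d\rho .
\end{array}
$$
Using (\ref{h}) for the last equality, we obtain
\eq{exact}
\begin{gathered}
K\,d\frac1r=d\frac{ax_1}{r},\qquad K\,d\frac1{r\rho}=d\frac{r^2+ax_1}{r\rho},\qquad K\,d\frac1{x_3^2}=d\frac{\rho^2-a^2}{x_3^2},\\
K\,d\frac h{\rho^2}=d\Bigl(\frac{(r^2+\rho^2-a^2)h}{\rho^2}+\frac{a\beta}\rho\Bigr).
\end{gathered}
\eeq
So the function
\eq{F1}
F=Q-\frac{2\mu ax_1}{r}+\frac{2\alpha(r^2+ax_1)}{r\rho}+\frac{2(r^2+\rho^2-a^2)h}{\rho^2}+\frac{2a\beta}{\rho}+\frac{2\gamma(\rho^2-a^2)}{x_3^2}
\eeq
is an integral. For $V=0$ it is the Kovalevskaya Hamiltonian of \cite{Kom}.

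\medskip
\emph{The quartic integral.} Put
$$
\n=\frac{\x}{r},\qquad \vv=r^2\dot\n=r\y-\dot r\x,\qquad \w=\mu a\e_2-\alpha\e_\varphi,\qquad \sigma=\x\cdot\e_\rho=\rho-a\cos\varphi,
$$
$$
\cM=M^2+2h,\qquad \cL=|\el|^2+2r^2V_* .
$$
The sign $\perp$ denotes the component orthogonal to $\n$. Note that $|\vv|=|\el|$ and $\x\cdot\w=amx_2$. Since $\nabla(-m/r)=m\x/r^3-\alpha\e_\rho/(r\rho^2)$, the equations of motion give
\eq{dots}
\begin{gathered}
\dot M=-\frac{\n\cdot\w}{r^2}-\frac{h'}{\rho^2},\qquad \dot\cM=-\frac{2M\,\n\cdot\w}{r^2},\qquad \dot\w=\frac{\alpha M}{\rho^2}\,\e_\rho,\\
\dot\vv=-\Bigl(\frac{\cL}{r^2}-\frac{a\beta}{\rho^3}\Bigr)\n+\frac{\alpha}{\rho^2}\,\e_\rho^\perp-r\nabla V_*,\qquad
\dot\cL=\frac{2\alpha\,\vv\cdot\e_\rho}{\rho^2}+\frac{2a\beta r\dot r}{\rho^3}.
\end{gathered}
\eeq
Consider
$$
G_0=\cM\cL-2M\,\vv\cdot\w+|\w^\perp|^2 .
$$
For $V_*=0$ this is $|M\vv-\w^\perp|^2$. By (\ref{dots}), the derivative of $M\vv-\w^\perp$ is then parallel to $\n$. So this vector undergoes parallel transport along the curve $\n(t)$ on the unit sphere, and its length is conserved.

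In general,
$$
\frac{d}{dt}|\w^\perp|^2=\frac{2\alpha M}{\rho^2}\,\w\cdot\e_\rho^\perp-\frac{2(\n\cdot\w)(\vv\cdot\w)}{r^2},
$$
and (\ref{dots}) yields
\eq{G0}
\tfrac12\dot G_0=\frac{2\alpha h\,\vv\cdot\e_\rho+h'\,\vv\cdot\w}{\rho^2}+Mr\,\w\cdot\nabla V_*+\frac{a\beta}{\rho^3}\bigl(\cM r\dot r-M\,\n\cdot\w\bigr).
\eeq
To remove the last term we use
$$
\ddot\rho=\frac{\cM}{\rho^3}-\frac{m\sigma}{r^3}+\frac{\alpha}{r\rho^2},\qquad
\frac{d}{dt}(r\dot r)=2H+\frac mr+\frac{\alpha\sigma}{r\rho^2}-\frac{a\beta}{\rho^3}.
$$
They show that
$$
N=r\dot r\dot\rho-2H\rho-\frac{m\sigma}{r}-\frac{a\beta}{2\rho^2}
\quad\mbox{satisfies}\quad
\dot N=\frac{\cM r\dot r-M\,\n\cdot\w}{\rho^3}+\frac{\alpha\dot r}{\rho^2}.
$$
Therefore the derivative of $\frac12G_0-a\beta N$ is linear in the velocities. Substitute in (\ref{G0})
\begin{gather*}
w_\rho=\mu a\sin\varphi,\qquad w_\varphi=\mu a\cos\varphi-\alpha,\qquad \vv\cdot\e_\rho=r\dot\rho-\sigma\dot r,\\
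\vv\cdot\w=r(w_\rho\dot\rho+w_\varphi\rho\dot\varphi)-amx_2\dot r,\qquad \w\cdot\nabla V_*=(h'w_\varphi-2hw_\rho)/\rho^3 .
\end{gather*}
With $\Theta=2\alpha h+\mu ah'\sin\varphi$, the coefficients of $\dot r$, $\dot\rho$, $\dot\varphi$ in this derivative are
$$
-\frac\Theta\rho+\frac{a\alpha}{\rho^2}(h'\sin\varphi+2h\cos\varphi-\beta),\qquad \frac{r\Theta}{\rho^2},\qquad \frac{2r}{\rho}(h'w_\varphi-hw_\rho).
$$
By (\ref{h}) and its derivative, the first equals $-\Theta/\rho$ and the third equals $-r\Theta'/\rho$. The whole expression is thus the derivative of $-r\Theta/\rho$, and
\eq{G1}
G=\cM\cL-2M\,\vv\cdot\w+|\w^\perp|^2-2a\beta N+\frac{2r\Theta}{\rho}
\eeq
is an integral.

\medskip
\emph{Independence.} The leading forms of $2H,F,G$ are $|\y|^2$, $Q$, $M^2|\el|^2$. At $\y=\e_2$ the last two equal $2x_1^2+2ax_1+x_3^2$ and $(x_1+a)^2(x_1^2+x_3^2)$. These are independent functions of $x_1,x_3$, so $H,F,G$ are independent.

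\medskip
\emph{Involution.} First let $\mu=\alpha=\beta=0$, so that $G=\cM\cL$. Then
$$
\cL=2r^2H-(\x\cdot\y)^2,\qquad \cA=2x_1H-y_1(\x\cdot\y)
$$
commute with $H$, and $\cL$ commutes with $\x\cdot\y$. Hence
$$
\{\cA,\cL\}=2H\{x_1,\cL\}-(\x\cdot\y)\{y_1,\cL\}=2y_1\cL .
$$
Let $\cA'$ be the analogue of $\cA$ for the planar Hamiltonian $\frac12(y_1^2+y_2^2)+\kappa/x_2^2$, with the origin moved to $\rho=0$. The analogue of $\cL$ is $\cM$, so $\{\cA',\cM\}=2y_1\cM$. Let $\cL'$ be $\cL$ with $x_1$ replaced by $x_1+a$, and put $\cL_3=\ell_3^2+2\kappa(x_1^2+x_2^2)/x_2^2$. Up to constants,
$$
F=\cL+\cL_3+2a\cA=\cL'+\cM-2a\cA'-a^2(y_3^2+2\gamma/x_3^2).
$$
The function $\cL_3$ commutes with $H$, $r^2$ and $\x\cdot\y$, hence with $\cL$. In the same way $\{\cL',\cM\}=0$. Thus $\{F,\cL\}=4ay_1\cL$ and $\{F,\cM\}=-4ay_1\cM$, so $\{F,G\}=0$.

Now let the parameters be arbitrary, and consider the integral $T=\{F,G\}$. Give the momenta weight 1 and each of $\mu,\alpha,\beta,\kappa,\gamma$ weight 2. Then $T$ has weight 5. So $T=T_5+T_3+T_1$, where $T_j$ has degree $j$ in $\y$ and $T_3$ is linear in the parameters. By the case just treated, $T_5=0$, and $\kappa,\gamma$ do not occur in $T_3$.

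By (\ref{F1}) and (\ref{G1}), the coefficients of $\mu,\alpha,\beta$ in $T_3$ are rational functions multiplied by $r$, $r\rho$, $\rho$ respectively. On the other hand, $T_3$ is the leading part of an integral, so these coefficients are polynomials. As $r$, $r\rho$, $\rho$ are irrational, $T_3=0$.

Thus $T$ is linear in $\y$ and comes from an infinitesimal isometry preserving $U$. For $\mu\alpha\ne0$, the same irrationality shows that this isometry preserves both $r$ and $\rho$. It is therefore zero when $a\ne0$. By continuity $T=0$ for all values of the parameters.

\medskip
\textbf{THEOREM 2.} \textit{For $a\ne0$ and arbitrary $\mu,\alpha,\beta,\kappa,\gamma$, the two-body problem with the perturbing potential $(\ref{III})$ is completely integrable. The functions $H$, $(\ref{F1})$ and $(\ref{G1})$ are independent integrals in involution.}

\sect{4. The second exceptional case}

For the potential (\ref{II}) put $g=\alpha/r+2\beta$, $k=g+2\beta$, and
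$$
C_j=(\y\times\el)_j-\frac{\mu x_j}{r}+g\bigl[(ax_1-x_3^2)x_j-ar^2\delta_{1j}\bigr],\qquad j=1,2 .
$$
Substituting $U$ in the general identity
$\frac{d}{dt}(\y\times\el+2U\x)=(2U+\x\cdot\nabla U)\y+r\dot r\nabla U$,
we find
$$
\dot C_1=-2kx_2\ell_3,\qquad \dot C_2=\bigl(2kx_1+a(k+2\beta)\bigr)\ell_3 .
$$
Also $\dot\ell_3=akx_2$. Hence $F=\ell_3^2+aC_1$ is an integral of the form (\ref{F}). Define
\begin{gather*}
\Phi=kr^2y_2-2\beta r\dot rx_2,\\
G=C_1^2+C_2^2+(4gr^2-2H)\ell_3^2+2a\ell_3\Phi+2\beta a^2\ell_1^2-a^2g^2r^2x_2^2 .
\end{gather*}
The definitions and the equations of motion give
\begin{gather}
x_1C_2-x_2C_1=agr^2x_2-r\dot r\ell_3,\qquad \frac{d}{dt}(gr^2)=kr\dot r,\label{i1}\\
\dot\Phi+(k+2\beta)C_2+(6gr^2-2H)kx_2=-4a\beta(g+\beta)x_1x_2,\label{i2}\\
\frac{d}{dt}\ell_1^2=4(g+\beta)x_2(x_1\ell_3+r\dot rx_2-r^2y_2).\label{i3}
\end{gather}
By (\ref{i1}), the first four terms of $\frac12G$ have derivative $a^2kx_2\Phi$ plus $a\ell_3$ times the left side of (\ref{i2}). Adding the fifth term and using (\ref{i2}), (\ref{i3}), we are left with
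$$
a^2\bigl[(\alpha+2\beta r)^2x_2y_2+2\beta(\alpha+2\beta r)\dot rx_2^2\bigr]=\frac{a^2}2\frac{d}{dt}(g^2r^2x_2^2).
$$
So $\dot G=0$.

The leading forms of $F$ and $G$ are $\ell_3^2+a(\y\times\el)_1$ and $y_3^2|\el|^2$. At $\y=\e_3$ they equal $ax_1$ and $x_1^2+x_2^2$, so $H,F,G$ are independent. These forms commute, because
$$
\{(\y\times\el)_1,|\el|^2\}=2y_1|\el|^2,\qquad \{(\y\times\el)_1,y_3\}=-y_1y_3 .
$$
As in Section 3, $\{F,G\}=T_3+T_1$, and irrationality removes $\mu$ and $\alpha$ from $T_3$. Thus $T_3=\beta T_\beta$, where $T_\beta$ is a cubic polynomial in $\y,\el$, homogeneous of degree 5 in $(\x,a)$.

It follows that $T_\beta$ is divisible by $a^2$. Its degree in $a$ is at most 3, and the coefficient of $a^3$ is $2\{(\y\times\el)_1,\ell_1^2\}=0$. So $T_\beta$ is $a^2$ times a cubic form in $\el$. Invariance under the reflections in $x_2$ and $x_3$ leaves $T_\beta=ca^2\ell_1\ell_2\ell_3$.

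To find $c$, put $\mu=\alpha=0$ and collect the terms with $\beta^2a^3$ that are quadratic in $\y$ in the equality $\dot T_3+\dot T_1=0$. For some polynomial vector field ${\bf X}$ they give
$$
c\,\ell_1(x_3\ell_3-x_2\ell_2)=\sum y_iy_j\,\partial_iX_j .
$$
The symmetric matrix $(\epsilon_{ij})$ of the right side satisfies the Saint-Venant identity
$$
\partial_1\partial_3\epsilon_{22}+\partial_2^2\epsilon_{13}-\partial_1\partial_2\epsilon_{23}-\partial_2\partial_3\epsilon_{12}=0 .
$$
On the left side $\epsilon_{22}=-cx_1x_3^2$, $\epsilon_{13}=-cx_2^2x_3$, $\epsilon_{23}=0$, $\epsilon_{12}=cx_2x_3^2$, and the same expression equals $-6cx_3$. Therefore $c=0$, and $\{F,G\}$ is a linear integral. For $\mu\beta\ne0$ there is no continuous symmetry (Section 2), so $\{F,G\}=0$. By continuity this holds for all parameters. Together with Theorems 1 and 2 we obtain

\medskip
\textbf{THEOREM 3.} \textit{The problem with the potential $(\ref{II})$ is completely integrable. Consequently, under the assumptions of Theorem $1$, if $V$ has no axis of symmetry and the problem has one additional quadratic integral, then it is completely integrable.}

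\sect{5. Analysis of motions in regular coordinates}

For the potential (\ref{I}) the last term of (\ref{K}) is
$$
|\q|^2V=\frac{\alpha}{\rho}+\frac{\beta|\q|^2}{\rho(\rho+x_1+a)},\qquad \x=\x(\q).
$$
Let $\alpha>0$ and $\beta\ge0$. This term is then positive and tends to $+\infty$ at its singular points. So for $p_0=-H>0$ the level $\cK=\mu$ is compact, and on it $p_0r+\alpha/\rho\le\mu$. For the potential (\ref{II}) with $\beta>0$, the term $|\q|^2V$ is a polynomial with positive definite leading part, so the level is compact for every $p_0$.

The assumption $\mu\ne rV_{-1}$ means that the level does not contain $\q={\bf p}=0$. Away from this point, we impose the bilinear relation and factor out the rotation along the fibres. This gives a smooth six-dimensional phase space, on which $\cK=r(H+p_0)+\mu$ for $\q\ne0$.

Replace $\mu$ by $\cK$ in $F$ and $G$, and denote the results by $\widetilde F,\widetilde G$. This is the coupling-constant metamorphosis of \cite{HGDR}. Where $\mu=\cK$ we have $H+p_0=0$, and hence $\{\cK,F\}=\{\cK,G\}=0$ there. By the chain rule, $\cK,\widetilde F,\widetilde G$ are in involution for $\q\ne0$. At a collision $d\q/d\tau={\bf p}/4\ne0$, so the analytic flow of $\cK$ leaves the set $\q=0$ at once. It therefore extends $\widetilde F,\widetilde G$ analytically across this set.

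By Sard's theorem and the independence of $H,F,G$, almost all initial data lie on regular levels of $(H,F,G)$. The corresponding levels of $(\cK,\widetilde F,\widetilde G)$ are also regular, since $d\cK=r\,dH$ on them and regularity is preserved by the flow. The Liouville--Arnold theorem \cite{Arn} now gives

\medskip
\textbf{THEOREM 4.} \textit{Let $\mu\ne rV_{-1}$. For the potential $(\ref{I})$ with $\alpha>0$, $\beta\ge0$, every motion of negative energy satisfies $r\le\mu/|H|$ and $\rho\ge\alpha/\mu$. For the potential $(\ref{II})$ with $\beta>0$, every motion is bounded. In both cases almost all these motions are quasi-periodic in the fictitious time on three-dimensional tori, and are found by quadratures.}

\medskip
If $\alpha=0$ and $\beta=ba^3$ in (\ref{I}), then $V-ba/2\to-bx_1$ as $a\to\infty$. Thus (\ref{I}) contains a non-axisymmetric integrable deformation of the problem with constant acceleration, from which \cite{P} starts.

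\sect{6. Conclusion}

Separation of variables in \cite{P} produces only axially symmetric perturbations. We have shown that a regular perturbation without an axis admits an additional quadratic integral precisely when it belongs to the family (\ref{I}) or (\ref{II}). Each of these problems is completely integrable and non-separable, and the first extends to the family (\ref{III}).

The classification does not cover potentials that are singular in regular coordinates at the centre, or problems whose additional integrals all have degree above two. The inversion of the quadratures in terms of special functions also remains open.

\end{document}
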